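\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}

\title{Uniform Asymptotics and Sharp Bounds for the\\
Subelliptic Heat Kernel on the CR Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the subelliptic heat kernel of the CR sphere $\bS^{2n+1}$ equals the heat kernel of the Heisenberg group, taken at an explicit point, up to a factor $e^{O(t)}$. The estimate is uniform on the whole sphere, diagonal and cut locus included, and the order of the error is optimal. It yields matching upper and lower bounds for all points and all times, and it extends to the quaternionic and octonionic Hopf fibrations. On the CR sphere with $n\ge3$, the ratio of the two kernels lies between $1$ and $e^{(n+4)^2t}$, and the exponent is sharp to leading order in $n$. The method is to use the sub-Riemannian distance as one of the two cylindrical coordinates.
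\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to describe the heat kernel $p_t$ of the sub-Laplacian $L$ on the CR sphere $\bS^{2n+1}$ by one asymptotic formula that is valid everywhere. Baudoin and Wang \cite{BW} found an integral representation of $p_t$, issued from the north pole, in cylindrical coordinates $(r,\theta)$. They deduced its small-time behavior at a fixed point, with separate formulas on the diagonal, on the cut locus, and off the cut locus. These formulas do not cover the transitions between the three regimes.

We keep the variable $s=\sin r$ and replace the fiber coordinate $\theta$ by the sub-Riemannian distance $d$ from the north pole. The Heisenberg group has the same pair of variables: the norm $s$ of the horizontal component and the distance $d$ from the origin. On functions of $(s,d)$, the two sub-Laplacians turn out to satisfy the exact identity
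\[
L=L_{\mathrm{Heis}}-\Big(s\frac{\partial}{\partial s}\Big)^2-2n\,s\frac{\partial}{\partial s}.
\]
The difference contains no derivative in $d$, so it does not act on the Gaussian factor $e^{-d^2/4t}$. In these variables the Heisenberg heat kernel is
\[
h_t(s,d)=\frac1{(4\pi t)^{n+1}}\int_{\R}\Big(\frac{\xi}{\sinh\xi}\Big)^n
e^{\frac{2iu\xi-s^2\xi\coth\xi}{4t}}\,d\xi,
\qquad u=d^2\,\frac{\delta-\sin\delta\cos\delta}{2\delta^2},
\]
where $\delta\in[0,\pi]$ solves $\sin\delta/\delta=s/d$. Our main result, Theorem \ref{main}, says that for every $n\ge1$ there is a constant $C$ such that
\begin{equation}\label{intro1}
e^{-Ct}\,h_t(s,d)\le p_t\le e^{Ct}\,h_t(s,d)
\qquad\text{on $\bS^{2n+1}$, for all $t>0$.}
\end{equation}
Thus $p_t=h_t(1+O(t))$ uniformly as $t\to0$. Writing $\asymp$ for equality up to positive factors bounded in terms of the dimension, we also obtain
\[
p_t\asymp\frac{1}{\min(t,1)^{n+1}}\,
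\frac{(1+d^2/t)^{n-1}}{(1+d\sin r/t)^{n-\frac12}}\;e^{-\frac{d^2}{4t}} .
\]
Both statements are proved for all three families of Hopf fibrations. In the quaternionic and octonionic cases, $h_t$ is replaced by the kernel of an H-type group multiplied by an explicit factor.

On the CR sphere with $n\ge3$ we go further and prove (Theorem \ref{explicit})
\begin{equation}\label{intro2}
h_t(s,d)\le p_t\le e^{(n+4)^2t}\,h_t(s,d).
\end{equation}
For every $n\ge 1$, the constant in the upper bound of \eqref{intro1} must be at least $n^2+\frac1{35}$ (Proposition \ref{optimal}). In particular the error $O(t)$ cannot be improved. For $n=1,2$ we prove \eqref{intro1} without an explicit constant, and we do not know whether $h_t\le p_t$.

We now place these results among earlier ones. Gaussian bounds with different constants in the two exponentials are classical \cite{JS}. Small-time asymptotics are known in great generality off the cut locus \cite{BA}, and at fixed points of the cut locus \cite{BBN,IT}. Explicit ones are given in \cite{BB,BW,BW2,BC} for the Hopf fibrations. On compact sets avoiding the diagonal, Neel and Sacchelli \cite{NS} bound $e^{d^2/4t}p_t$ uniformly between multiples of $t^{-N/2}$ and $t^{-N+1/2}$, where $N$ is the dimension of the manifold. They also point out the difficulty of interpolating with the diagonal. At the scale $d=O(\sqrt t)$, the convergence of $p_t$ to the Heisenberg kernel is studied in \cite{BB,CM}. Matching bounds were proved on Heisenberg and H-type groups by H.-Q. Li and Eldredge \cite{Li1,El,Li2}, following \cite{BGG}, and we use their theorem. For Riemannian spheres they are due to Nowak, Sj\"ogren and Szarek \cite{NSS}. To our knowledge, neither matching bounds nor uniform asymptotics were available on the CR sphere, even on $\bS^3=SU(2)$.

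The idea of transplanting a model kernel and applying the maximum principle is that of Cheeger and Yau \cite{CY}. Its sub-Riemannian versions in \cite{AL,BGKNT} compare with an equation in the single variable $d$. Keeping the second variable $s$ is what makes the comparison asymptotically exact.

\section{The sub-Laplacian in distance coordinates}

\subsection{Geometry of the Hopf fibrations and of their flat models}

Let $\mathbb K$ be $\mathbb C$, $\mathbb H$ or $\mathbb O$, and let $m=\dim_{\R}\mathbb K-1\in\{1,3,7\}$. We consider
\[
\bS=\bS^{2n+m}=\{(w,z)\in\R^{2n}\times\mathbb K:\ |w|^2+|z|^2=1\},
\]
where $n\ge1$ is arbitrary if $m=1$, $n$ is even if $m=3$, and $n=4$ if $m=7$. The CR sphere is the case $m=1$. Let $L$ be the horizontal Laplacian of the Hopf fibration with fiber $\bS^m$, and let $\Gamma(f,g)=\frac12(L(fg)-fLg-gLf)$, $\Gamma(f)=\Gamma(f,f)$. We denote by $p_t$ the kernel of $e^{tL}$ with respect to the Riemannian volume, issued from the north pole $o=(0,1)$. Set
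\[
s=|w|=\sin r,\qquad y=|\im z|,\qquad \zeta=\re z+iy=e^{i\theta}\cos r .
\]
By \cite{BW,BW2,BC}, $L$ acts on functions of $(r,\theta)$ as
\begin{equation}\label{radial}
\partial_r^2+((2n-1)\cot r-m\tan r)\partial_r
+\tan^2r\,\big(\partial_\theta^2+(m-1)\cot\theta\,\partial_\theta\big).
\end{equation}
In terms of the Euclidean gradient and divergence of the $\zeta$-plane, this is
\begin{equation}\label{div}
s^{2-2n}y^{1-m}\operatorname{div}\big(s^{2n}y^{m-1}\nabla\,\cdot\,\big).
\end{equation}

The flat model, which we define for all integers $n,m\ge1$, is
\[
L_{n,m}=\partial_s^2+\frac{2n-1}{s}\partial_s+s^2\Big(\partial_u^2+\frac{m-1}{u}\partial_u\Big).
\]
It is the radial part of $\Delta_w+|w|^2\Delta_v$ on $\R^{2n}\times\R^m$, with $s=|w|$ and $u=|v|$. It also has the form \eqref{div}, in the variable $\zeta_0=-s^2/2+iu$ and with $u$ in place of $y$. By Mehler's formula, the heat kernel issued from the origin is
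\begin{equation}\label{h}
h^{(m)}_t=\frac1{(4\pi t)^{n+m}}\int_{\R^m}\Big(\frac{|\xi|}{\sinh|\xi|}\Big)^n
e^{\frac{2iv\cdot\xi-s^2|\xi|\coth|\xi|}{4t}}\,d\xi .
\end{equation}
It has integral one and is a smooth function of $(s^2,u^2)$, rapidly decreasing with all its derivatives. It is positive, since $v$ is a nondegenerate Gaussian vector when conditioned on the path of $w$. The recursion for radial Fourier transforms gives $\partial_uh^{(m)}_t=-2\pi u\,h_t^{(m+2)}$. We omit the superscript when $m$ is clear.

To parametrize the geodesics we use
\[
I(\varphi,\delta)=\int_0^1\frac{\sin\varphi x}{\varphi}\,\frac{\sin\delta x}{\delta}\,dx ,
\]
an entire function of $(\varphi^2,\delta^2)$ that is positive for $|\varphi|,|\delta|\le\pi$. We also set
\begin{equation}\label{functions}
\rho=\frac{\sin\delta}{\delta},\qquad c=\delta\cot\delta,\qquad
P=\frac{\delta^2}{1-c},\qquad U=I(\delta,\delta),\qquad \chi=\frac{\rho^2}{U}.
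\end{equation}
The map $\delta^2\mapsto\rho$ is a diffeomorphism of $[0,\pi^2]$ onto $[0,1]$. Hence $\delta^2,P,U,\chi$ are smooth functions of $\rho\in[0,1]$.

In the flat model, we define $d$ and $\delta$ by
\begin{equation}\label{flat}
s=d\rho,\qquad u=d^2\delta\,U .
\end{equation}
With $G(\lambda)=-\lambda\cot\lambda$, we have $2u/s^2=G'(\delta)$ and $G''(\delta)=2/(\rho^2P)>0$. So \eqref{flat} is a diffeomorphism of $(0,\infty)\times(-\pi,\pi)$ onto $(0,\infty)\times\R$. The value $\delta=\pi$ gives the axis $s=0$, and $d^4\asymp s^4+u^2$. From now on we regard $h_t$ as a function of $(s,d)$, $0\le s\le d$. The right side of the identity $d^2=-s^2G(\delta)+2u\delta$ is stationary in $\delta$. Therefore, at fixed $s$,
\begin{equation}\label{shift}
\partial_d=\frac d\delta\,\partial_u,\qquad
\partial_dh_t^{(m)}=-2\pi d^3U\,h_t^{(m+2)}.
\end{equation}

For the pairs $(n,m)$ of the Hopf fibrations there is an H-type group with $2n$ horizontal and $m$ central dimensions. With a suitable normalization of the center, $h_t$ is its heat kernel and $d$ is its distance from the identity. The theorem of Li and Eldredge \cite{Li1,El,Li2} states that, for all $t>0$ and $0\le s\le d$,
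\begin{equation}\label{LE}
h_t\asymp t^{-n-m}\,\frac{(1+d^2/t)^{n-\frac{m+1}2}}{(1+sd/t)^{n-\frac12}}\;e^{-\frac{d^2}{4t}} .
\end{equation}

The distance on the sphere is known \cite{BW,BW2,BC}. We need it in the following form.

\begin{lemma}\label{coordinates}
The formula
\begin{equation}\label{zeta}
\zeta=e^{-i\varphi}\Big(\cos\delta+i\frac\varphi\delta\sin\delta\Big),
\qquad \delta=\sqrt{d^2+\varphi^2},
\end{equation}
defines a homeomorphism of $\{(d,\varphi):d>0,\ \delta\le\pi\}$ onto $\{|\zeta|\le1,\ \zeta\ne1\}$, which is a diffeomorphism of the interiors. In these coordinates
\begin{equation}\label{round}
s=d\rho,\qquad y=d^2\varphi\,I(\varphi,\delta).
\end{equation}
The function $d$ is the sub-Riemannian distance from $o$, and it is smooth on $\{s>0\}$.
\end{lemma}

\begin{proof}
We have $1-|\zeta|^2=d^2\rho^2$, so $s=d\rho$. Put $\nu=\varphi/d$ and $\mu=\delta/d=\sqrt{1+\nu^2}$. Then $s=\sin(\mu d)/\mu$ and $\zeta=e^{-i\nu d}(\cos\mu d+i\nu s)$. Differentiation in the variables $(d,\nu)$ gives
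\begin{equation}\label{frame}
\frac{\partial\zeta}{\partial d}=-s\,e^{-i\varphi},\qquad
\frac{\partial\zeta}{\partial\nu}=i\,e^{-i\varphi}\,\frac{s-d\cos\delta}{\mu^2}.
\end{equation}
Integrating the first identity yields the formula for $y$.

Since $s-d\cos\delta>0$, the map is a local diffeomorphism from the open half-disc to the open disc. It is proper, because $d\rho$ vanishes on the boundary of the half-disc. Hence it is a diffeomorphism. The diameter $d=0$ is sent to $1$, and on the arc $\delta=\pi$ we have $\zeta=e^{i(\pi-\varphi)}$. This proves the first claim. As $d$ is invariant under $\zeta\mapsto\bar\zeta$, it is smooth on $\{s>0\}\subset\bS$. Near the open arc, $(s,\arg\zeta)$ are smooth coordinates in the $(d,\varphi)$-plane. So $d$ is locally Lipschitz on $\bS\setminus\{o\}$, and it tends to $0$ at $o$.

By \eqref{div}, $\Gamma(f)=s^2|\nabla_\zeta f|^2$, and \eqref{frame} gives $\Gamma(d)=1$ on $\{s>0\}$. The set $\{s=0\}$ is a fiber, so a horizontal curve has zero velocity at almost every time that it spends there. Thus every horizontal curve from $o$ to $x$ has length at least $d(x)$. Conversely, if $s(x)>0$, the horizontal gradient flow of $-d$ keeps $\nu$ constant and reaches $o$ in time $d(x)$. The case $s(x)=0$ follows by continuity.
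\end{proof}

\subsection{The sub-Laplacian}

By \eqref{flat} and \eqref{round}, the angle $\delta$ is the same function of $(s,d)$ on the sphere and in the flat model. In the sequel $\partial_s$ and $\partial_d$ refer to the coordinates $(s,d)$, and
\[
D=s\,\partial_s,\qquad X=\partial_d+\cos\delta\;\partial_s,\qquad Q(x)=x(x+2n-2).
\]
On functions of $\rho=s/d$ we have $D=\rho\partial_\rho$. We also define
\begin{equation}\label{J}
J=\Big(\frac{I(\delta,\delta)}{I(\varphi,\delta)}\Big)^{\frac{m-1}2}
=\Big(\frac{\varphi\,u}{\delta\,y}\Big)^{\frac{m-1}2},\qquad \varphi^2=\delta^2-d^2 .
\end{equation}
This function is continuous and positive on $\bS$, with $J(o)=1$. On the CR sphere, $J\equiv1$.

\begin{proposition}\label{operators}
Let $b_{n,m}=(2n-1)c+P+(m-1)\chi$. On smooth functions of $(s,d)$, for $s>0$,
\begin{align}
L_{n,m}&=\partial_d^2+\frac1d\,(2cD+b_{n,m})\,\partial_d+\frac1{s^2}Q(D),\label{Lflat}\\
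L&=L_{n,m}-D(D+2n+m-1)-2(X\log J)\,\partial_d .\label{Lround}
\end{align}
\end{proposition}

\begin{proof}
By the chain rule,
\[
L=\Gamma(d)\,\partial_d^2+2\Gamma(s,d)\,\partial_s\partial_d+\Gamma(s)\,\partial_s^2
+(Ld)\,\partial_d+(Ls)\,\partial_s ,
\]
and likewise for $L_{n,m}$. By continuity it is enough to compute where $y>0$, respectively $u>0$.

On the sphere, \eqref{radial} gives $\Gamma(s)=1-s^2$ and $Ls=(2n-1)/s-(2n+m)s$. By \eqref{frame}, the coordinates $(d,\nu)$ are orthogonal, and $\Gamma(d,\cdot)$ is the derivative in $d$ at fixed $\nu$. Hence $\Gamma(s,d)=\cos\delta$ and $\Gamma(d,\cdot)=X$. In these coordinates, the symmetrizing measure of \eqref{div} has density
\[
\Theta=s^{2n-1}y^{m-1}(s-d\cos\delta)\,\mu^{-2}.
\]
Since $X\mu=0$ and $X(s-d\cos\delta)=\delta\sin\delta$, we get
\[
Ld=X\log\Theta=\frac{(2n-1)c+P}{d}+(m-1)X\log y .
\]

In the flat model we use the variables $d$ and $\mu=\delta/d$, and find
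\[
\frac{\partial\zeta_0}{\partial d}=-s\,e^{-i\delta},\qquad
\frac{\partial\zeta_0}{\partial\mu}=i\,e^{-i\delta}\,\frac{s-d\cos\delta}{\mu^2}.
\]
So the expressions for $\Gamma(d)$, $\Gamma(s,d)$ and $Ld$ remain valid with $u$ in place of $y$, and $X\log u=s\sin\delta/u=\chi/d$. The other two coefficients are now $\Gamma(s)=1$ and $L_{n,m}s=(2n-1)/s$. This gives \eqref{Lflat}. Finally $X(\varphi/\delta)=0$, so $(m-1)X\log(y/u)=-2X\log J$. This gives \eqref{Lround}.
\end{proof}

\begin{remark}
For $m=1$, the sub-Laplacian of the distance on these two spaces is the model quantity in the comparison theorems of \cite{AL,LL}.
\end{remark}

\begin{lemma}\label{Jbound}
The functions $\Gamma(J,s)/s$ and $LJ$ are bounded on $\{s>0\}\subset\bS$.
\end{lemma}

\begin{proof}
By \eqref{J}, $J=1+d^2J_1(\rho,d^2)$, where $J_1$ is smooth in a neighborhood of the compact set $\{0\le\rho\le1,\ 0\le d^2\le\delta^2\}$. So the first derivatives of $J$ in $(s,d)$ are $O(d)$, the second derivatives are $O(1)$, and
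\[
\partial_sJ+\cos\delta\;\partial_dJ=d\,J_2(\rho,d^2)
\]
with $J_2$ smooth. If $s=0$ and $0<d<\pi$, then $y$ and $u$ are positive, while $Xy=s\sin\varphi$ and $Xu=s\sin\delta$ vanish. Hence $\partial_dJ-\partial_sJ=XJ=0$ there, that is, $J_2(0,\cdot)=0$. It follows that $\partial_sJ+\cos\delta\,\partial_dJ=O(s)$. This bounds $\Gamma(J,s)/s$. Since $P$ and $\chi$ are bounded, Proposition \ref{operators} gives
\[
LJ=\frac{2n-1}{s}\,(\partial_sJ+\cos\delta\;\partial_dJ)+O(1)=O(1).\qedhere
\]
\end{proof}

\section{The subelliptic heat kernel and its flat model}

\subsection{Uniform comparison and sharp bounds}

We transplant $h_t$ to $\bS$ by means of $(s,d)$. Since $\Gamma(J,h_t)=(XJ)\,\partial_dh_t+\Gamma(J,s)\,\partial_sh_t$, the factor $J$ cancels the last term of \eqref{Lround}. On $\{s>0\}$ we obtain $(L-\partial_t)(Jh_t)=VJh_t$, where
\begin{equation}\label{V}
V=-\frac{D(D+2n+m-1)h_t}{h_t}+\frac{2\Gamma(J,s)}{sJ}\,\frac{Dh_t}{h_t}+\frac{LJ}{J}.
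\end{equation}
Together with Lemma \ref{Jbound}, the next estimate shows that $V$ is bounded. The choice of contours in its proof follows \cite{BGG,Li1,El}.

\begin{proposition}\label{symbol}
There is $C=C(n,m)$ such that $|Dh_t|+|D^2h_t|\le Ch_t$ for all $t>0$ and $0<s\le d$.
\end{proposition}

\begin{proof}
By scaling, $h_t^{(m)}=(4\pi t)^{-n-m}e^{-R}A_m(\rho,R)$ with $R=d^2/4t$, and $D$ acts as $\rho\partial_\rho$. The function $A_m$ is smooth and positive on $[0,1]\times[0,\infty)$, which settles the range $R\le1$. For $R\ge1$, we claim that for all $k,l\ge0$,
\begin{equation}\label{claim}
|(\rho\partial_\rho)^k(R\partial_R)^lA_m|\le C_{k,l}\,R^{n-\frac{m+1}2}(1+R\rho)^{\frac12-n}.
\end{equation}
By \eqref{LE}, this implies the proposition. From \eqref{shift},
\[
A_{m+2}=\frac{\pi}{2R^2U}\,(2R-2R\partial_R+\rho\partial_\rho)A_m ,
\]
so it is enough to prove \eqref{claim} for $m=1$. Shifting the contour in \eqref{h}, we have
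\begin{equation}\label{A}
A_1=\frac1i\int_{\re\lambda=\delta}\Big(\frac{\lambda}{\sin\lambda}\Big)^ne^{R\Psi}\,d\lambda,
\end{equation}
where
\[
\Psi=1+\rho^2G(\lambda)-2\delta U\lambda
=\rho^2\big(G(\lambda)-G(\delta)-G'(\delta)(\lambda-\delta)\big).
\]
Let $\ve_0\in(0,1)$ be a small constant, to be chosen in the second case below.

\smallskip
\emph{Case 1: $|\delta|\le\pi-\ve_0$.} For $\lambda=\delta+i\xi$, the partial fraction expansion of the cotangent gives
\[
\Psi=-\rho^2\xi^2\sum_{j\in\mathbb Z\setminus\{0\}}\frac{j\pi}{(j\pi-\delta)^2(j\pi-\delta-i\xi)} .
\]
Every term of the sum has positive real part. Keeping only $j=1$, we get $\re\Psi\le-c_0\xi^2/(1+\xi^2)$ with $c_0>0$. At fixed $\xi$, $\Psi$ and its $\delta$-derivatives are $O(\xi^2)$, while $(\lambda/\sin\lambda)^n$ and its $\delta$-derivatives are $O(e^{-|\xi|/2})$. Thus
\[
|\partial_\delta^k(R\partial_R)^lA_1|\le
C\int_\R(1+R\xi^2)^{k+l}\,e^{-\frac{c_0R\xi^2}{1+\xi^2}-\frac{|\xi|}2}\,d\xi\le CR^{-1/2}.
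\]
Since $A_1$ is even in $\delta$, the same bounds hold for the derivatives in $\delta^2$, and hence for those in $\rho$. This is \eqref{claim}.

\smallskip
\emph{Case 2: $\ve=\pi-\delta\le\ve_0$.} Here $\rho=\sin\ve/(\pi-\ve)$, so we may replace $\rho$ by $\ve$ throughout \eqref{claim}. We move the contour to the line $\lambda=3\pi/2+i\xi$. On this line $\re G=-\xi\tanh\xi\le0$. As $2\delta U\to1/\pi$ when $\ve\to0$, we have $\re\Psi\le-1/4$ there if $\ve_0$ is small. Moreover $\Psi$ and its $\ve$-derivatives are $O(1+|\xi|)$. So this line contributes $O(e^{-R/5})$ to the left side of \eqref{claim}.

It remains to estimate the integral around the singularity $\lambda=\pi$. With $\eta=\pi-\lambda$, the function $G(\lambda)-\pi/\eta$ is holomorphic for $|\eta|<\pi$. Hence this integral has the form
\[
\oint\eta^{-n}H(\eta)\exp\Big(R\,\frac{(\eta-\ve)^2}{\eta}\,B(\eta,\ve)\Big)\,d\eta ,
\]
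where $H$ and $B$ are holomorphic for $|\eta|,|\ve|<\pi$, and $B(\eta,0)=1/\pi$.

If $R\ve\le1$, we differentiate under the integral sign and then take the circle $|\eta|=1/R$. On this circle the exponent is bounded, and so are its images under $(\ve\partial_\ve)^k(R\partial_R)^l$. The result is $O(R^{n-1})$.

If $R\ve\ge1$, we set $\eta=\ve e^{i\alpha}$ before differentiating. The exponent becomes $-2R\ve(1-\cos\alpha)B(\ve e^{i\alpha},\ve)$, and $\re B\ge1/(2\pi)$ if $\ve_0$ is small. The result is at most
\[
C\ve^{1-n}\int_{-\pi}^{\pi}(1+R\ve\alpha^2)^{k+l}e^{-c_1R\ve\alpha^2}\,d\alpha
\le CR^{n-1}(R\ve)^{\frac12-n},
\]
with $c_1>0$. This proves \eqref{claim} in both ranges.
\end{proof}

\begin{theorem}\label{main}
For each complex, quaternionic or octonionic Hopf fibration there is a constant $C$ such that, for all $t>0$ and at every point of $\bS$,
\[
e^{-Ct}\,J\,h_t(s,d)\le p_t\le e^{Ct}\,J\,h_t(s,d).
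\]
More precisely, if $C_-\le V\le C_+$ for all $t>0$ and $s>0$, then $e^{C_-t}Jh_t\le p_t\le e^{C_+t}Jh_t$.
\end{theorem}

\begin{proof}
Since $V$ is bounded, it is enough to prove the second statement. The function $g_t=Jh_t$ is continuous on $(0,\infty)\times\bS$ and smooth where $s>0$.

We first check that $g_\ve$ converges weakly to the Dirac mass at $o$ as $\ve\to0$. It tends to zero uniformly outside any neighborhood of $o$. Near $o$ we use the coordinates $(w,\im z)$, in which the density of the volume at $o$ is $1$. By \eqref{flat} and \eqref{round},
\[
u^2-y^2=d^4\big(\delta^2I(\delta,\delta)^2-\varphi^2I(\varphi,\delta)^2\big)=O(d^6).
\]
In particular $s^4+y^2\asymp s^4+u^2\asymp d^4$ near $o$. Under the substitution $(w,\im z)=(\sqrt\ve\,w',\ve v')$ we thus have $u/\ve\to|v'|$. Since $h_1$ is rapidly decreasing and has integral one, the claim follows by dominated convergence.

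Now fix $0<\ve<T$ and let
\[
W=e^{(t-\ve)L}g_\ve-e^{C_+(t-\ve)}g_t .
\]
This function is continuous on $[\ve,T]\times\bS$ and vanishes at $t=\ve$. It satisfies $\partial_tW\le LW$ where $t>\ve$ and $s>0$. To deal with the set $\{s=0\}$, note that
\[
L\log s=\frac{2n-2}{s^2}-(2n+m-1).
\]
So for $\eta>0$, the function $W+\eta(\log s-(2n+m)t)$ is a strict subsolution. It is negative at $t=\ve$ and tends to $-\infty$ as $s\to0$, so it cannot take a positive value. Letting $\eta\to0$ gives $W\le0$, first for $s>0$ and then everywhere by continuity. The same argument applies to $e^{C_-(t-\ve)}g_t-e^{(t-\ve)L}g_\ve$. Therefore
\[
e^{C_-(t-\ve)}g_t\le e^{(t-\ve)L}g_\ve\le e^{C_+(t-\ve)}g_t .
\]
As $\ve\to0$, the middle term converges to $p_t$, by the joint continuity of the heat kernel.
\end{proof}

\begin{corollary}
For all $t>0$ and at every point of $\bS$,
\[
p_t\asymp\frac{1}{\min(t,1)^{n+m}}\,
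\frac{(1+d^2/t)^{n-\frac{m+1}2}}{(1+d\sin r/t)^{n-\frac12}}\;e^{-\frac{d^2}{4t}} .
\]
\end{corollary}

\begin{proof}
For $t\le1$, combine Theorem \ref{main} with \eqref{LE}. For $t\ge1$ we have $\min p_1\le p_t\le\max p_1$, and both sides are comparable to $1$.
\end{proof}

\subsection{Explicit constants on the CR sphere}

From now on $\bS=\bS^{2n+1}$ is the CR sphere and $h=h^{(1)}$, so that
\begin{equation}\label{VCR}
Vh=-D(D+2n)h .
\end{equation}
We shall bound $V$ by applying the maximum principle in the flat model to polynomials in $D$ acting on $h^{(1)}$ and $h^{(3)}$. The commutators involve the following functions of $\rho\in(0,1]$:
\[
a=Dc,\qquad q=\frac{DP}{P},\qquad \tau=\frac{DP}{a},\qquad \sigma=\frac{D^2P}{a}.
\]

\begin{lemma}\label{elementary}
We have $P=c+a$ and $Da=(\tau-1)a$. Moreover,
\begin{gather*}
a\ge2,\qquad 0<\chi\le P\le3,\qquad 0\le\tau\le1,\qquad -2\le\sigma\le1,\\
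0\le D\chi\le3-\tau,\qquad 0\le D\log U\le\tfrac43 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $S_k=\sum_{j\ge1}(j^2\pi^2-\delta^2)^{-k}$, and denote by a prime the derivative in $\delta^2$. The product formula for the sine gives $(\log\rho)'=-S_1$. Hence $Df=-f'/S_1$, $c=1-2\delta^2S_1$ and $P=1/(2S_1)$. As $S_1\ge1/6$, we have $P\le3$. Differentiating,
\begin{equation}\label{S}
a=2+\frac{2\delta^2S_2}{S_1},\qquad q=\frac{S_2}{S_1^2}\in(0,1),\qquad
Dq=2q^2-\frac{2S_3}{S_1^3}.
\end{equation}
Since $(\rho c)'=(\cos\delta)'=-\rho/2$, we get $D(\rho c)=\rho P$. This says that $P=c+a$, whence $Da=(\tau-1)a$. The inequality $S_2^2\le S_1S_3$ shows that $a'\ge0$, so $\tau\le1$. It also gives $q\le S_3/(S_1S_2)\le1$, and therefore
\[
\sigma=\tau\Big(3q-\frac{2S_3}{S_1S_2}\Big)\in[-2,1].
\]
Next, $c'=-u/(\delta s^2)=-1/\chi$, so $\chi=2P/a\le P$ and $2\tau=q\chi\le3q$. It follows that $D\log\chi=q+1-\tau$, and so
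\[
D\chi=2\tau+(1-\tau)\chi\in[0,3-\tau],\qquad
D\log U=2-D\log\chi=1-q+\tau\in[0,1+\tau/3].\qedhere
\]
\end{proof}

For $m\in\{1,3\}$, $k\in\{1,2\}$ and $\kappa\in\R$, define
\begin{equation}\label{calA}
\mathcal A=L_{n,m}+\frac{2ka}{d}\,\partial_d+\frac{\kappa-2kD}{s^2}
=L_{n-k,m+2k}+\frac{2k(P-\chi)}{d}\,\partial_d+\frac{\kappa}{s^2}.
\end{equation}
The second equality follows from \eqref{Lflat} and $a=P-c$.

\begin{lemma}\label{maximum}
Let $n\ge3$ and $\kappa\le0$. Let $\Pi$ be a real polynomial and $F=\Pi(D)h^{(m)}$. If $\Pi(0)\le0$ and $(\partial_t-\mathcal A)F\le0$ on $\{s>0\}$, then $F\le0$. The same holds with these last three inequalities reversed.
\end{lemma}

\begin{proof}
In the variables $(s^2/2,u)$, the operator $s^{-2}L_{n-k,m+2k}$ is the biradial Laplacian of $\R^{n-k+1}\times\R^{m+2k}$. So it annihilates
\[
E=(s^4+4u^2)^{-\frac{n+m+k-1}2}.
\]
Since $\partial_dE\le0$, $P\ge\chi$ and $\kappa\le0$, we have $\mathcal AE\le0$. Let $Z=F/E$, viewed as a function of $t$ and of $(s,v)\in(0,\infty)\times\R^{m+2k}$, with $u=|v|$. Where $Z>0$, it satisfies $\partial_tZ\le\mathcal BZ$ for a locally uniformly elliptic operator $\mathcal B$ without zero-order term. The coefficients of $\mathcal B$ are locally bounded, by \eqref{shift} and because $P-\chi=O(\delta^2)$.

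Under the dilations $(t,s,v)\mapsto(\lambda^2t,\lambda s,\lambda^2v)$, the function $Z$ is homogeneous of degree $2k-2\ge0$. So at $t=1$ we have $\partial_tZ=(k-1)Z-\frac12YZ$, where $Y$ generates the spatial dilations. Hence $(\mathcal B+\frac12Y)Z\ge0$ wherever $Z(1,\cdot)>0$.

The function $Z(1,\cdot)$ is continuous up to $s=0$ and tends to $0$ at the origin and at infinity. On $\{s=0\}$ it equals $\Pi(0)h_1^{(m)}/E\le0$. If it were positive somewhere, it would have a positive interior maximum. By Hopf's strong maximum principle it would then be a positive constant, which is impossible. Thus $F\le0$ at $t=1$, and for all $t$ by scaling. For the last statement, replace $\Pi$ by $-\Pi$.
\end{proof}

\begin{lemma}\label{first}
If $n\ge3$, then $-n\le D\log h^{(1)}\le0$ and $-n-1\le D\log h^{(3)}\le0$.
\end{lemma}

\begin{proof}
Let $0\le\gamma\le2n-2$ and $F=(D+\gamma)h^{(m)}$. We apply $D+\gamma$ to the heat equation, using \eqref{Lflat} and $D\circ s^{-2}=s^{-2}(D-2)$. With $k=1$ and $\kappa=-2(2n-2-\gamma)\le0$ in \eqref{calA}, the result is
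\[
(\partial_t-\mathcal A)F=\frac{Db_{n,m}-2\gamma a}{d}\,\partial_dh^{(m)}
+\frac{2\gamma(2n-2-\gamma)}{s^2}\,h^{(m)} .
\]
Here $\partial_dh^{(m)}<0$ by \eqref{shift}, and $Db_{n,m}=(2n-1+\tau)a+(m-1)D\chi\ge0$. For $\gamma=0$ the right side is nonpositive, so Lemma \ref{maximum} gives the upper bounds. By Lemma \ref{elementary},
\[
Db_{n,1}-2na=(\tau-1)a\le0,\qquad Db_{n,3}-2(n+1)a=2D\chi-(3-\tau)a\le0 .
\]
Since $n+1\le2n-2$, the right side is nonnegative for $(m,\gamma)=(1,n)$ and for $(m,\gamma)=(3,n+1)$. This gives the lower bounds.
\end{proof}

\begin{theorem}\label{explicit}
Let $n\ge3$. For all $t>0$ and at every point of $\bS^{2n+1}$,
\[
h_t(s,d)\le p_t\le e^{C_nt}\,h_t(s,d),
\]
where $C_3=36$, $C_4=56$, and $C_n=(n+1)(n+3)$ for $n\ge5$. In particular \eqref{intro2} holds.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, it is enough to show that $0\le V\le C_n$. Let $\Pi(x)=x^2+\alpha x+\beta$, $F=\Pi(D)h$ and $b=b_{n,1}$. We have
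\[
[\Pi(D),2cD+b]=4a\,\Pi(D)+2\big((Da)+(Db)-\alpha a\big)D+(D^2b)+\alpha (Db)-4\beta a ,
\]
where $Db=(2n-1+\tau)a$ and $D^2b=((2n-1)(\tau-1)+\sigma)a$. Euclidean division gives
\[
Q(x)\Pi(x-2)=(Q(x)-4x+\kappa)\,\Pi(x)+\ell(x),\qquad \kappa=2\alpha-8n+12,
\]
with $\deg\ell\le1$. Put $f=\partial_dh<0$ and $\omega=Df/f$. We apply $\Pi(D)$ to the heat equation. With $m=1$ and $k=2$ in \eqref{calA}, we obtain
\begin{equation}\label{second}
(\partial_t-\mathcal A)F=\frac{af}{d}\,\Sigma+\frac{\ell(D)h}{s^2},
\end{equation}
where
\[
\Sigma=(4\tau+4n-4-2\alpha)\,\omega+(2n-1)(\tau-1)+\sigma+\alpha(2n-1+\tau)-4\beta .
\]
By \eqref{shift}, $\omega=D\log U+D\log h^{(3)}$. So Lemmas \ref{elementary} and \ref{first} give $-n-1\le\omega\le\frac43$. We now make three choices of $\Pi$.

\smallskip
(i) Let $\Pi=Q$. Then $\kappa=8-4n<0$, $\ell=0$, and
\[
\Sigma=4\tau\omega+(4n-3)\tau+(2n-1)(2n-3)+\sigma\ge-7\tau+15-2>0 .
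\]
The right side of \eqref{second} is negative, so $Q(D)h\le0$ by Lemma \ref{maximum}. Hence $Vh=-Q(D)h-2Dh\ge0$.

\smallskip
(ii) Let $\Pi(x)=x(x-6)$. Then $\kappa=-8n$ and $\ell(x)=-16(n+2)x$, so $\ell(D)h\ge0$. Also
\[
\Sigma\le\tfrac43(4\tau+4n+8)+1-6(2n-1+\tau)\le\tfrac13(53-20n)<0 .
\]
The right side of \eqref{second} is positive, so $D^2h\ge6Dh$. Hence $Vh\le-(2n+6)Dh\le2n(n+3)h$. This gives $C_3$ and $C_4$.

\smallskip
(iii) Let $n\ge5$ and $\Pi(x)=(x+n+1)(x+n+3)$. Then $\kappa=20-4n\le0$ and $\ell(x)=4(n+3)(n-5)(x+n+1)$, so $\ell(D)h\ge0$. The coefficient of $\omega$ in $\Sigma$ is $4\tau-12<0$. Replacing $\omega$ by $-n-1$ gives $\Sigma\le\sigma-\tau-3<0$. Since $\Pi(0)>0$, Lemma \ref{maximum} yields $\Pi(D)h\ge0$. Hence
\[
Vh\le4Dh+(n+1)(n+3)h\le(n+1)(n+3)h.\qedhere
\]
\end{proof}

\subsection{Small times: optimality and the cut locus}

We now identify the first correction to $p_t\sim h_t$ off the cut locus. Let $\Lambda=D^2\sqrt P/\sqrt P$, regarded as a function of $\delta$.

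\begin{proposition}\label{optimal}
Let $n\ge1$. At each point of $\bS^{2n+1}$ with $s>0$, as $t\to0$,
\[
\frac{p_t}{h_t}=1+t\Big(n^2-\frac1\delta\int_0^\delta\Lambda(x)\,dx\Big)+O(t^2).
\]
Moreover $\Lambda(0)=-\frac1{35}$. Consequently, if $p_t\le e^{Ct}h_t$ on $\bS^{2n+1}$ for all small $t$, then $C\ge n^2+\frac1{35}$.
\end{proposition}

\begin{proof}
On the sphere and on the Heisenberg group, $d$ is smooth on $\{s>0\}$, so this set lies off the cut locus. By Ben Arous' theorem (\cite{BA}; see \cite{NS} for manifolds), both $t^{n+1/2}e^{d^2/4t}p_t$ and $t^{n+1/2}e^{d^2/4t}h_t$ have asymptotic expansions in powers of $t$ on this set. These expansions are locally uniform, have positive leading terms, and may be differentiated in time and space.

Laplace's method in \eqref{A}, with $\rho^2G''(\delta)=2/P$, gives $A_1\sim\rho^{-n}\sqrt{\pi P/R}$. By \eqref{VCR}, $V=n^2-D^2(\rho^nA_1)/(\rho^nA_1)$, so $V\to n^2-\Lambda$ as $t\to0$.

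By Theorem \ref{main}, the ratio $\Phi=p_t/h_t$ expands as $1+t\Phi_1+O(t^2)$, with $\Phi_1$ bounded on $\{s>0\}$. It satisfies
\[
\partial_t\Phi=L\Phi+2\Gamma(\log h_t,\Phi)+V\Phi .
\]
Letting $t\to0$ gives $\Phi_1+d\,X\Phi_1=n^2-\Lambda$, that is, $X(d\,\Phi_1)=n^2-\Lambda$. We integrate along the geodesic from $o$, on which $\delta/d$ is constant, and obtain the stated formula.

By \eqref{S}, $\Lambda=\frac14q^2+\frac12Dq=\frac54q^2-S_3/S_1^3$. At $\delta=0$ we have $(S_1,S_2,S_3)=(\frac16,\frac1{90},\frac1{945})$, so $\Lambda(0)=\frac15-\frac8{35}=-\frac1{35}$. For the last claim, take $\theta=0$ and let $\delta=r$ tend to $0$.
\end{proof}

On the cut locus, Theorem \ref{main} gives the following formula, which includes the antipode $\theta=\pi$.

\begin{proposition}\label{cut}
Let $n\ge1$, $r=0$ and $\theta\in(0,\pi]$. As $t\to0$,
\[
p_t=\frac{\theta^{n-1}\big(1-\frac{\theta}{2\pi}\big)^{n-1}}{2^{3n}(n-1)!\,t^{2n}}\;
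e^{-\frac{2\pi\theta-\theta^2}{4t}}\,(1+O(t)).
\]
\end{proposition}

\begin{proof}
Here $\delta=\pi$ and $\varphi=\pi-\theta$, so $d^2=2\pi\theta-\theta^2$ and $u=d^2/2\pi$. In \eqref{h} we move the contour to $\im\xi=3\pi/2$. The pole of order $n$ at $i\pi$ gives
\[
h_t=\frac{1}{(4\pi t)^{n+1}}\,\frac{2\pi^{n+1}}{(n-1)!}\Big(\frac u{2t}\Big)^{n-1}
e^{-\frac{\pi u}{2t}}\,(1+O(t)).
\]
The result follows from Theorem \ref{main}.
\end{proof}

\begin{remark}
For $n=1$ this agrees with \cite{BB,BW}. For $n\ge2$ it corrects the formula in the arXiv version of \cite{BW} by the factor $(1-\theta/2\pi)^{n-1}$. There, the Riemannian heat kernel is replaced by its leading term before the residue is taken. The subsequent terms have poles of higher order, and they contribute at the same order in $t$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AL} Agrachev, A., Lee, P.W.Y., \textit{Bishop and Laplacian comparison theorems on three dimensional contact subriemannian manifolds with symmetry}, arXiv:1105.2206.
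\bibitem{BBN} Barilari, D., Boscain, U., Neel, R.W., \textit{Small time heat kernel asymptotics at the sub-Riemannian cut locus}, J. Differential Geom. \textbf{92} (2012) 373--416.
\bibitem{BB} Baudoin, F., Bonnefont, M., \textit{The subelliptic heat kernel on $SU(2)$: representations, asymptotics and gradient bounds}, Math. Z. \textbf{263} (2009) 647--672.
\bibitem{BC} Baudoin, F., Cho, G., \textit{The subelliptic heat kernel of the octonionic Hopf fibration}, arXiv:1904.08568.
\bibitem{BGKNT} Baudoin, F., Grong, E., Kuwada, K., Neel, R., Thalmaier, A., \textit{Radial processes for sub-Riemannian Brownian motions and applications}, arXiv:2002.02556.
\bibitem{BW} Baudoin, F., Wang, J., \textit{The subelliptic heat kernel on the CR sphere}, arXiv:1112.3084.
\bibitem{BW2} Baudoin, F., Wang, J., \textit{The subelliptic heat kernels of the quaternionic Hopf fibration}, arXiv:1310.5938.
\bibitem{BGG} Beals, R., Gaveau, B., Greiner, P.C., \textit{Hamilton--Jacobi theory and the heat kernel on Heisenberg groups}, J. Math. Pures Appl. \textbf{79} (2000) 633--689.
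\bibitem{BA} Ben Arous, G., \textit{D\'eveloppement asymptotique du noyau de la chaleur hypoelliptique hors du cut-locus}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988) 307--331.
\bibitem{CM} Campbell, J., Melcher, T., \textit{Small-time asymptotics for subelliptic Hermite functions on $SU(2)$ and the CR sphere}, arXiv:1710.02550.
\bibitem{CY} Cheeger, J., Yau, S.-T., \textit{A lower bound for the heat kernel}, Comm. Pure Appl. Math. \textbf{34} (1981) 465--480.
\bibitem{El} Eldredge, N., \textit{Precise estimates for the subelliptic heat kernel on H-type groups}, J. Math. Pures Appl. \textbf{92} (2009) 52--85.
\bibitem{IT} Inahama, Y., Taniguchi, S., \textit{Short time full asymptotic expansion of hypoelliptic heat kernel at the cut locus}, arXiv:1603.01386.
\bibitem{JS} Jerison, D., S\'anchez-Calle, A., \textit{Estimates for the heat kernel for a sum of squares of vector fields}, Indiana Univ. Math. J. \textbf{35} (1986) 835--854.
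\bibitem{LL} Lee, P.W.Y., Li, C., \textit{Bishop and Laplacian comparison theorems on Sasakian manifolds}, arXiv:1310.5322.
\bibitem{Li1} Li, H.-Q., \textit{Estimations asymptotiques du noyau de la chaleur sur les groupes de Heisenberg}, C. R. Math. Acad. Sci. Paris \textbf{344} (2007) 497--502.
\bibitem{Li2} Li, H.-Q., \textit{Estimations optimales du noyau de la chaleur sur les groupes de type Heisenberg}, J. Reine Angew. Math. \textbf{646} (2010) 195--233.
\bibitem{NS} Neel, R.W., Sacchelli, L., \textit{Uniform, localized asymptotics for sub-Riemannian heat kernels, their logarithmic derivatives, and associated diffusion bridges}, arXiv:2012.12888.
\bibitem{NSS} Nowak, A., Sj\"ogren, P., Szarek, T.Z., \textit{Sharp estimates of the spherical heat kernel}, J. Math. Pures Appl. \textbf{129} (2019) 23--33.
\end{thebibliography}

\end{document}
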